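# NONLINEAR DYNAMICS OF MOVING SURFACES: GLOBAL EXISTENCE AND BREAKDOWN FOR THE MYRZAKULOV I AND ZAKHAROV EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometry of a surface generated by non-stretching curves relates the Myrzakulov I spin equation to the (2+1) dimensional Zakharov equation. We ask which rapidly decreasing initial data generate such a motion. If the Zakharov–Shabat coefficient $a(k,y)$ of the generating curves has no real zero, there is a unique rapidly decreasing solution for all real times, and it disperses with an explicit profile. If even one curve carries a soliton, no solution exists for all real times, and for generic such data none exists on any time interval. These two cases cover an open dense set. For analytic, exponentially decreasing data we also settle the borderline case, and so obtain a necessary and sufficient condition for global existence. Total curvature less than $\pi$ on every curve is sufficient, and this bound is sharp. Nonzero topological charge always forces breakdown.

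## 1 Introduction

Moving curves give a geometric form to many soliton equations. The best known examples are the vortex filament (Hasimoto 1972) and the Heisenberg spin chain (Lakshmanan 1977), both equivalent to the nonlinear Schrödinger equation. Murugesh and Lakshmanan (2005) review these correspondences and their extension to surfaces. Their first (2+1) dimensional example is the Myrzakulov I (M-I) equation

$$
{\bf S}_t=({\bf S}\times{\bf S}_y+u{\bf S})_x,\qquad u_x=-{\bf S}\cdot({\bf S}_x\times{\bf S}_y),\qquad |{\bf S}|=1, \tag{1}
$$

whose geometric counterpart is the Zakharov equation

$$
iq_t=q_{xy}+Vq,\qquad V_x=2(|q|^2)_y . \tag{2}
$$

They single out the relation between moving surfaces and integrability as an open task. In particular, the correspondence does not tell us whether a given surface can move under Eq. (1), or for how long.

Eq. (2) goes back to Calogero (1975), Zakharov (1980) and Strachan (1993). The linear evolution of its reflection coefficient, and hence a formal method of solution, is due to Calogero and Degasperis (1976). Eigenvalues in such problems obey a Riemann wave equation, which leads to the breaking solitons of Bogoyavlenskii (1990). Myrzakulov et al. (1997, 1998) established the equivalence of Eqs. (1) and (2) and constructed line, curved and breaking solitons, for which $q$ is not localized. They left open the initial value problem and the existence of fully localized structures; see also Myrzakulov et al. (2015). The other example in the review, the Ishimori and Davey–Stewartson II pair, now has a substantial Cauchy theory (Bejenaru et al. 2011; Nachman et al. 2020; Zhang and Zhou 2026). We know of no such theory for Eqs. (1) and (2).

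Here we prove that solitons are an obstruction to the motion, and that outside a nowhere dense set of data they are the only obstruction. The main new ingredient is that, for each $k$ in the upper half plane, the integral $\int\log|a(k,y,t)|\,dy$ is a convex function of time. Its slope jumps whenever $k$ is an eigenvalue of one of the curves. Since the integral is never positive, such a jump is incompatible with existence for all real times.

Section 2 recalls the geometric equivalence, and section 3 introduces the spectral quantities. Global solutions are constructed in section 4. Section 5 treats data with solitons, and section 6 gives the complete criterion for analytic data. The results are applied to the spin system in section 7, and section 8 concludes.

## 2 Geometry of Moving Surfaces and the Zakharov Equation

Let $\mathcal S$ be the Schwartz space on $\mathbb R^2$. A *smooth family* in $\mathcal S$ is a jointly smooth function whose derivatives in the parameters are bounded in $\mathcal S$, locally uniformly in the parameters. We always impose $u,V\to0$ as $x\to-\infty$.

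A *Schwartz solution* of Eq. (2) on a time interval $I$ is a smooth family satisfying the equation. A *strong solution* is a distributional solution in $C(I;H^3(\mathbb R^2))$. Schwartz solutions are strong. A solution is *global* if $I=\mathbb R$. If $q(t)$ is a solution, so is $\bar q(-t)$.

Regard ${\bf S}(\cdot,y,t)$ as the unit tangent of a curve with arc length $x$, curvature $\kappa$ and torsion $\tau$. As $y$ varies, these curves generate the surface. We call ${\bf S}$ *admissible* if ${\bf S}_x\in\mathcal S$ and ${\bf S}\to\hat{\bf z}$ as $x\to-\infty$. Time dependent admissible fields are those for which ${\bf S}_x$ is a smooth family.

To allow $\kappa$ to vanish, we use the parallel complex normal ${\bf N}$, defined by ${\bf N}_x=-({\bf S}_x\cdot{\bf N}){\bf S}$ and ${\bf N}(-\infty)=\hat{\bf x}-i\hat{\bf y}$. Put $q=\frac12{\bf S}_x\cdot{\bf N}$. Then

$$
{\bf S}_x=\bar q\,{\bf N}+q\,\bar{\bf N},\qquad {\bf N}_x=-2q\,{\bf S},\qquad {\bf S}\times{\bf N}=i{\bf N}. \tag{3}
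$$

Solving this linear system shows that ${\bf S}\mapsto q$ is a bijection from admissible fields onto $\mathcal S$. We have $\kappa=2|q|$, and $\tau=-(\arg q)_x$ wherever $q\ne0$.

Next put $2p={\bf S}_y\cdot{\bf N}$ and $2v={\bf S}_t\cdot{\bf N}$, so that

$$
{\bf N}_y=-2p\,{\bf S}+i\gamma{\bf N},\qquad {\bf N}_t=-2v\,{\bf S}+i\omega{\bf N}
$$

with $\gamma,\omega$ real. The functions $p,v,\gamma,\omega$ vanish at $x=-\infty$, and compatibility with Eq. (3) gives

$$
p_x=q_y-i\gamma q,\qquad \gamma_x=4\,{\rm Im}(\bar qp), \tag{4}
$$

$$
v_x=q_t-i\omega q,\qquad \omega_x=4\,{\rm Im}(\bar qv). \tag{5}
$$

Since ${\bf S}\cdot({\bf S}_x\times{\bf S}_y)=-4\,{\rm Im}(\bar qp)$, we have $\gamma=u$. The right side of Eq. (1) is the tangent vector ${\bf S}\times{\bf S}_{xy}+u{\bf S}_x$. Its product with ${\bf N}$ is $-2ip_x+2uq=-2iq_y$. Thus Eq. (1) says exactly that $v=-iq_y$.

If $v=-iq_y$, Eq. (5) gives $\omega=-V$ and then Eq. (2). Conversely, if Eq. (2) holds, then $(v,\omega)$ and $(-iq_y,-V)$ both solve the linear system (5) and vanish at $-\infty$, so they coincide. Admissible solutions of Eq. (1) therefore correspond exactly to Schwartz solutions of Eq. (2).

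## 3 Spectral Quantities of the Generating Curves

For a slice $g=q(\cdot,y,t)$, consider the Zakharov–Shabat problem

$$
\Psi_x=U\Psi,\qquad U=-\frac{ik}{2}\sigma_3+Q[g],\qquad Q[g]=\begin{pmatrix}0&g\\-\bar g&0\end{pmatrix}.
$$

For real $k$, normalize $\Phi=e^{ikx\sigma_3/2}\Psi$ by $\Phi(-\infty)=1$. Then $\Phi_x=Q[ge^{ikx}]\Phi$, so $\Phi\in SU(2)$. We write

$$
T=\Phi(+\infty)=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad r=\frac ba,\qquad M=\int|g|^2dx .
$$

A subscript $0$ on these quantities refers to the initial datum. Iteration gives

$$
a=1+\sum_{n\ge1}(-1)^n\int_{x_1>\dots>x_{2n}}\prod_{j=1}^n g(x_{2j-1})\bar g(x_{2j})e^{ik(x_{2j-1}-x_{2j})}\,dx_1\cdots dx_{2n}. \tag{6}
$$

Hence $a$ is bounded and holomorphic in the upper half plane $\mathbb C^+$, and smooth up to the real axis. Its zeros in $\mathbb C^+$ are the *eigenvalues*, or solitons, of the curve.

For $k=\xi+i\eta$ with $\eta>0$, the $n$th term of Eq. (6) is at most $(M/\eta)^n/n!$ in modulus. The series therefore defines $a$ as a real analytic function of $g\in L^2(\mathbb R)$. By the maximum principle and density,

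$$
|a|\le1,\qquad |a-1|\le e^{M/\eta}-1 . \tag{7}
$$

We shall use two symmetries. For $\mu>0$ and real $\nu$, the potential $\mu g(\mu x)e^{-i\nu x}$ has matrix $T((k-\nu)/\mu)$. The potential $\bar g(-x)$ has coefficients $(a,\bar b)$, and so has reflection coefficient $\tilde r=\bar b/a$.

**Lemma 1.** *If $q\in\mathcal S$, then $b\in\mathcal S$, and $a-1$ and all its derivatives are $O\big((1+|k|)^{-1}(1+|y|)^{-1}\big)$ on $\mathbb R^2$. For a smooth family the same holds for derivatives in the parameters.*

*Proof.* By unitarity and Duhamel's formula, all derivatives of $\Phi$ in $k$, $y$ and the parameters are bounded. Integration by parts gives

$$
k(a-1)=i\int\big(q_xe^{ikx}\Phi_{21}-|q|^2\Phi_{11}\big)dx,
$$

$$
k\int fe^{ikx}\Phi_{22}\,dx=i\int(\Lambda f)e^{ikx}\Phi_{22}\,dx,\qquad \Lambda f=f_x-q\int_x^\infty f\bar q\,dx'.
$$

Since $b=\int qe^{ikx}\Phi_{22}\,dx$, we obtain $k^nb=i^n\int(\Lambda^nq)e^{ikx}\Phi_{22}\,dx$, where $\Lambda^nq\in\mathcal S$. Differentiating these formulas proves the claims. ∎

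By the maximum principle, $a\to1$ as $|k|+|y|\to\infty$ in $\overline{\mathbb C^+}\times\mathbb R$ as well. We define

$$
\mathcal U=\{q\in\mathcal S:\ a\neq0\text{ on }\mathbb R^2\},\qquad
\mathcal E=\{q\in\mathcal S:\ \text{some slice has an eigenvalue}\}.
$$

**Lemma 2.** *The sets $\mathcal U$ and $\mathcal E$ are open and disjoint, and $\mathcal S\setminus\mathcal U=\overline{\mathcal E}$. In particular $\mathcal U\cup\mathcal E$ is dense.*

*Proof.* Openness follows from Eq. (6) and Rouché's theorem. For $q\in\mathcal U$, the number of eigenvalues is independent of $y$ by the argument principle. It is zero for large $|y|$, so $q\notin\mathcal E$.

Suppose $a(k_0,y_0)=0$ with $k_0$ real, and let $g=q(\cdot,y_0)$. The real linear differential of $T$ is

$$
dT[h]=T\int\Psi^{-1}Q[h]\Psi\,dx. \tag{8}
$$

Take $h=e^{-ik_0x}\chi(x+L)$, where $\chi$ is a real bump function of integral one. At $k_0$ we have $|b|=1$, and $da[zh]\to-b\bar z$ as $L\to\infty$. For large $L$, the map $z\mapsto a(k_0;g+zh)$ thus has nonzero winding number on all small circles about $z=0$. On each such circle this persists when $k_0$ is replaced by $k_0+i\epsilon$ with $\epsilon$ small. Hence $q+zh(x)e^{-(y-y_0)^2}\in\mathcal E$ for some arbitrarily small $z$. ∎

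We now recall the classical inverse theory (Ablowitz et al. 1974; Faddeev and Takhtajan 1987; Zhou 1998). Call $g\in\mathcal S(\mathbb R)$ *regular* if $a$ has no zero in $\overline{\mathbb C^+}$. The map $g\mapsto r$ is a bijection from regular potentials onto $\mathcal S(\mathbb R)$. For such potentials $\arg a$ is the Hilbert transform of $\log|a|=-\frac12\log(1+|r|^2)$, and

$$
M=\frac1{2\pi}\int\log(1+|r|^2)\,dk. \tag{9}
$$

Put $F(x)=\frac1{2\pi}\int re^{-ikx}dk$, and let $H_x$ be the operator on $L^2(0,\infty)$ with kernel $F(x-s-s')$. The Marchenko equation gives

$$
g(x)=F(x)-\int_0^\infty F(x-s)\big[H_x^*(1+H_xH_x^*)^{-1}F(x-\cdot)\big](s)\,ds. \tag{10}
$$

If $g\in\mathcal S(\mathbb R)$ decays exponentially and has no eigenvalue, Eq. (10) holds even when $a$ has real zeros. In that case $F$ is computed along a line ${\rm Im}\,k=\rho$ with $\rho>0$ small.

**Lemma 3.** *The map $\mathcal R:q\mapsto r$ is a bijection from $\mathcal U$ onto $\mathcal S$. Both $\mathcal R$ and $\mathcal R^{-1}$ preserve smooth families.*

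*Proof.* The direct map is covered by Lemma 1. Given a smooth family $r$, define $q$ on each slice by Eq. (10). This is a smooth function.

We have $\|(1+H_xH_x^*)^{-1}\|\le1$. For $x\le0$, the Hilbert–Schmidt norms of $H_x$ and its derivatives are bounded by Schwartz seminorms of $F$ on $x\le0$. Each term in a derivative of Eq. (10) contains a factor $\partial^jF(x)$ or $\partial^jF(x-\cdot)$, which supplies the decay. So the seminorms of $q$ on $x\le0$, including parameter derivatives, are bounded by polynomials in those of $F$ on $x\le0$.

By reflection, the seminorms of $q$ on $x\ge0$ are bounded in the same way by those of $\tilde F$ on $x\le0$, where $\tilde F$ is formed from $\tilde r=\bar r\,e^{-2i\arg a}$. The Hilbert transform of a smooth Schwartz family has bounded derivatives, so $\tilde r$ is also a smooth family. ∎

The time evolution follows from the known Lax pair, which we use in the following form.

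**Lemma 4.** *For $g,h\in\mathcal S(\mathbb R)$, put $W=4\,{\rm Re}\int_{-\infty}^x\bar gh\,dx'$. Then, for real $k$,*

$$
dT[-i(h_x+Wg)]+k\,dT[h]=-\tfrac i2W(+\infty)\,\sigma_3T. \tag{11}
$$

*Consequently, with $D=\partial_t+k\partial_y$, every Schwartz solution satisfies*

$$
Da=-iM_y\,a,\qquad Db=-iM_y\,b. \tag{12}
$$

*For a strong solution and $k\in\mathbb C^+$, the function $a$ is $C^1$ in $(y,t)$, $M_y$ is continuous, and the first equation in (12) still holds.*

*Proof.* Let $B=-i\sigma_3(Q[h]+W/2)$. Direct multiplication gives

$$
B_x-[U,B]=Q[-i(h_x+Wg)]+kQ[h].
$$

By Eq. (8), the left side of Eq. (11) equals $T\,[\Psi^{-1}B\Psi]_{-\infty}^{+\infty}$, which is the right side. Taking $h=q_y$ gives $W=V$ and $W(+\infty)=2M_y$, and hence Eq. (12).

The $(1,1)$ entry of Eq. (11) extends analytically to $\mathbb C^+$. There both sides are continuous in $(g,h)\in L^2\times H^1$, so the identity holds on that space. For a strong solution, the trace theorem shows that $q$ and $q_y$ are continuous functions of $(y,t)$ with values in $H^1(\mathbb R_x)$. By Eq. (2), $q$ is then $C^1$ with values in $L^2(\mathbb R_x)$, and the chain rule applies. ∎

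## 4 Dispersing Surfaces

By Eq. (12), the reflection coefficient is carried along straight lines in the $(y,t)$ plane. On $\mathcal U$ this determines the whole motion, with no restriction on its size.

**Theorem 1.** *Every $q_0\in\mathcal U$ generates the global Schwartz solution*

$$
q(t)=\mathcal R^{-1}\big[r_0(k,y-kt)\big]. \tag{13}
$$

*It is the only Schwartz solution with this datum on any interval containing $0$. Define smooth families $P_\pm(\cdot,\cdot,\epsilon)=\mathcal R^{-1}[r_0(y+\epsilon k,\mp k)]$ for $\epsilon\in\mathbb R$. Then, for $\pm t>0$,*

$$
q(x,y,t)=\frac{e^{-ixy/t}}{|t|}\,P_\pm\Big(\frac{x}{|t|},\frac yt,\frac1{|t|}\Big). \tag{14}
$$

*In particular $\sup|q(t)|=O(|t|^{-1})$. Replacing the last argument of $P_\pm$ by $0$ produces an error $O(|t|^{-1})$ in $L^2$.*

*Proof.* By Lemma 3, Eq. (13) defines a smooth family, and it has $Dr=0$. On each slice this reads $dr[q_t]+k\,dr[q_y]=0$. On the other hand, Eq. (11) gives $dr[-i(q_{xy}+Vq)]+k\,dr[q_y]=0$. Thus $e=q_t+i(q_{xy}+Vq)$ satisfies $dr[e]=0$ for all real $k$. The potentials $q+\epsilon e$ are regular for small $\epsilon$, and differentiating Eq. (10) at $\epsilon=0$ gives $e=0$. This proves existence.

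For any Schwartz solution, Eq. (12) gives $|a(k,y,t)|=|a_0(k,y-kt)|$ for real $k$. A solution starting in $\mathcal U$ therefore stays there and satisfies $Dr=0$. This proves uniqueness.

By the scaling symmetry, the right side of Eq. (14) has reflection coefficient $r_0(Y+K/|t|,\mp K)$, where $Y=y/t$ and $K=|t|(k-Y)$. This equals $r_0(k,y-kt)$, which proves Eq. (14). The estimates follow from the smoothness of $P_\pm$ at $\epsilon=0$. ∎

The limiting profile is thus obtained by a direct scattering transform in one variable, followed by an inverse transform in the other.

## 5 Solitons and Finite Lifetime

For nonreal $k$, the operator $D$ is elliptic. Indeed, in the variable $w=y-kt$ we have

$$
D=2i\eta\,\partial_{\bar w},\qquad D\,\frac1w=2\pi i\,\delta(y)\delta(t).
$$

We use the similarity principle (Vekua 1962), keeping track of the dependence on $k$. Consider a strong solution on $I$ and a compact rectangle $R\subset\mathbb R\times I$. Choose a continuous, compactly supported function $c(y,t)$ equal to $-iM_y$ on $R$, and write

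$$
a=e^{\varphi}A,\qquad \varphi(k,y,t)=\frac1{2\pi i}\iint\frac{c(y',t')\,dy'dt'}{(y-y')-k(t-t')}. \tag{15}
$$

The function $\varphi$ is continuous, is holomorphic in $k\in\mathbb C^+$, and satisfies $D\varphi=c$ in distributions. By Lemma 4, $A$ is annihilated by $D$ and $\partial_{\bar k}$ over the interior of $R$.

The map $(k,y,t)\mapsto(k,w)$ is a diffeomorphism onto $\mathbb C^+\times\mathbb C$. The independent vector fields $D$ and $\partial_{\bar k}$ annihilate both $k$ and $w$, so they span the Cauchy–Riemann operators in these coordinates. Hence $A$ is holomorphic in $(k,w)$ over the interior of $R$, and continuous up to its boundary.

**Theorem 2.** *(a) Let $q_0\in\mathcal E$, and let $k=\xi+i\eta$ be an eigenvalue of one of its slices. If a strong solution with datum $q_0$ exists on $[-t_1,t_1]$, where $t_1>0$, then*

$$
t_1\le\frac1{2\pi\eta}\int\log\frac1{|a_0(k,y)|}\,dy<\infty. \tag{16}
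$$

*In particular there is no global strong solution. If $q_0$ is real, the same bound holds for solutions on $[0,t_1]$ and on $[-t_1,0]$.*

*(b) The data in $\mathcal E$ that admit a strong solution on some interval $[0,t_1]$ or $[-t_1,0]$ form a meagre subset of $\mathcal E$.*

*Proof of (a).* Keep $k$ fixed. By the trace theorem, $M(y,t)\to0$ as $|y|\to\infty$, uniformly for $|t|\le t_1$. By Eq. (7), $a\to1$ in the same sense. Apply Eq. (15) on a rectangle $[-L,L]\times[-t_1,t_1]$ with $L$ large. The function $A$ is not identically zero, so $a$ has only finitely many zeros in each smaller closed strip.

For $|t|<t_1$, put

$$
G(t)=\int\log|a(k,y,t)|\,dy\le0 .
$$

The singularities of the integrand are logarithmic. For large $|y|$ it is $O(M)$, and $M(\cdot,t)$ is continuous in $L^1$. So $G$ is finite and continuous.

At a time when $a$ has no zero, let $n(t)$ be the winding number of $y\mapsto a(k,y,t)$. The real part of Eq. (12) gives $\partial_t\log|a|=-{\rm Re}(k\,a_y/a)$. Integrating over large rectangles, we obtain

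$$
G'(t)=-{\rm Re}\big(2\pi ik\,n(t)\big)=2\pi\eta\,n(t). \tag{17}
$$

The integer $n(t)$ changes only at times when $a$ has a zero. Near a zero $(y_*,t_*)$, the function $a$ is a nonvanishing continuous factor times $(w-w_*)^m$ with $m\ge1$. Now ${\rm Im}(w-w_*)=-\eta(t-t_*)$. As $y$ crosses the real line, the argument of $w-w_*$ therefore changes by $-\pi$ if $t<t_*$, and by $+\pi$ if $t>t_*$. The zero thus increases $n$ by $m$, and

$$
G''=2\pi\eta\sum_{\rm zeros}m\,\delta(t-t_*)\ge0. \tag{18}
$$

By hypothesis there is a zero at time $0$. So either $n\ge1$ for all $t>0$, or $n\le-1$ for all $t<0$. On the corresponding side,

$$
0\ge G(t)\ge G(0)+2\pi\eta|t|,
$$

which proves Eq. (16). For real data, a one-sided solution extends to a two-sided one by $q(-t)=\bar q(t)$.

*Proof of (b).* Let $q_0\in\mathcal E$, with $a_0(k_0,y_0)=0$ and $k_0\in\mathbb C^+$. Choose a closed disc $\Delta\subset\mathbb C^+$ about $k_0$, a number $\delta>0$ and an open neighbourhood $\mathcal N$ of $q_0$, such that for data in $\mathcal N$ and $|y-y_0|\le\delta$ there are eigenvalues inside $\Delta$ and none on $\partial\Delta$. Let $\Sigma(y)$ be their sum, counted with multiplicity. Note that ${\rm Im}\,\Sigma>0$.

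Suppose a datum in $\mathcal N$ has a solution on $[0,t_1]$. The function $A(k,w)$ is then defined for $k$ near $\Delta$ and for $w$ near $y_0$ with ${\rm Im}\,w\le0$. The integral

$$
\frac1{2\pi i}\oint_{\partial\Delta}k\,\frac{\partial_kA(k,w)}{A(k,w)}\,dk
$$

extends $\Sigma$ holomorphically to a lower half disc, continuously up to the diameter. A solution on $[-t_1,0]$ gives an extension to an upper half disc in the same way.

For integers $j>1/\delta$, let $Z_j^\pm$ consist of the data in $\mathcal N$ for which $\Sigma$ has a holomorphic extension to $\{|w-y_0|<1/j,\ \pm{\rm Im}\,w>0\}$ that is bounded by $j$ and continuous up to the open diameter. Every solvable datum in $\mathcal N$ lies in one of these sets. Each set is closed in $\mathcal N$: convergence of data gives uniform convergence on the diameter, and the two-constants theorem gives convergence of the extensions, locally uniformly up to the open diameter.

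Each set also has empty interior. Take $q\in Z_j^\pm$ and a nonzero real bump function $\chi(y)$ supported inside the diameter. Replace $q$ by $\mu\,q(\mu x,y)$, where $\mu=1+\epsilon\chi(y)$. This tends to $q$ in $\mathcal S$ as $\epsilon\to0$, and for small $\epsilon$ it replaces $\Sigma$ by $(1+\epsilon\chi)\Sigma$. If the new datum were in $Z_j^\pm$ for such an $\epsilon\ne0$, then $\chi\Sigma$ would extend holomorphically. As it vanishes on an interval, Schwarz reflection would make it identically zero, which it is not.

Countably many neighbourhoods $\mathcal N$ cover $\mathcal E$, and (b) follows. ∎

Part (b) rests on Hadamard's mechanism for elliptic Cauchy problems. It also excludes a small data theory in Sobolev spaces. The symmetry $q\mapsto\mu q(\mu x,y,\mu t)$ preserves unsolvability, and as $\mu\to0$ it makes the datum arbitrarily small in any $H^s$.

In general, part (a) cannot be strengthened to breakdown in both time directions. If $f$ is a Schwartz solution near time $0$, substitution shows that $t^{-1}e^{-ixy/t}f(x/t,y/t,-1/t)$ is a solution for all large $t$. It lies in $\mathcal E$ if $f(0)$ does, and such $f$ exist by the next theorem.

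## 6 Analytic Data and the Threshold

Let $\mathcal A$ consist of the data that, for some $\delta>0$, extend holomorphically to $|{\rm Im}\,x|,|{\rm Im}\,y|<\delta$ and satisfy $|q_0|\le Ce^{-\delta(|x|+|y|)}$ there. This class contains the Hermite functions and is dense in $\mathcal S$. For $q_0\in\mathcal A$, the iteration series show that $a_0$ and $b_0$ are bounded and holomorphic in a tube about the real $(k,y)$ plane.

At a real zero $(k_0,y_0)$ of $a_0$, let $\Pi(k-k_0,y-y_0)$ be the lowest nonzero homogeneous part of the Taylor series. We call the zero *stationary* if $\Pi(K,Y)=cK^m$ for some $c\neq0$ and $m\ge1$. When $\partial_ka_0\ne0$, this just means $\partial_ya_0=0$.

**Theorem 3.** *Every $q_0\in\mathcal A$ has a Schwartz solution on some interval $(-t_1,t_1)$. It has a global Schwartz solution if and only if no slice has an eigenvalue and every real zero of $a_0$ is stationary.*

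*Proof of local existence.* We use the standard device of a shrinking radius of analyticity. Let $\hat q(x,\zeta,t)$ be the Fourier transform in $y$. Eq. (2) becomes

$$
\hat q(x,\zeta,t)=\hat q_0(x+\zeta t,\zeta)-i\int_0^t\widehat{Vq}\big(x+\zeta(t-t'),\zeta,t'\big)\,dt'. \tag{19}
$$

For $L>0$, set $\sigma(t)=\delta/2-(\delta+L)t$ and $t_1=\delta/(4(\delta+L))$. Then $\sigma\ge\delta/4$ on $[0,t_1]$. Consider continuous functions on

$$
0\le t\le t_1,\qquad |{\rm Im}\,x|<\delta(1-t),\qquad |{\rm Im}\,\zeta|<\delta/2
$$

that are holomorphic in $(x,\zeta)$. With $z=|{\rm Re}\,\zeta|$, give them the norm

$$
\|q\|=\sup\,(1+z^2)\,e^{\delta|{\rm Re}\,x|+\sigma(t)z}\,|\hat q| .
$$

For complex $x$, the conjugate $\bar q$ is read as $\overline{q(\bar x,y,t)}$.

The convolution of $(1+\zeta^2)^{-1}$ with itself is $O((1+\zeta^2)^{-1})$. Hence, for real $\zeta'$,

$$
|\hat V(x,\zeta',t)|\le C\|q\|^2|\zeta'|(1+\zeta'^2)^{-1}e^{-\sigma|\zeta'|}.
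$$

We also have $|\zeta'|e^{-\sigma(|\zeta'|+|{\rm Re}\,\zeta-\zeta'|)}\le(z+1/\sigma)e^{-\sigma z}$. A second convolution therefore gives

$$
|\widehat{Vq}|\le C\|q\|^3(z+4/\delta)(1+z^2)^{-1}e^{-\delta|{\rm Re}\,x|-\sigma z}.
$$

The translation in Eq. (19) costs a factor $e^{\delta z(t-t')}$. So the integral term has norm at most

$$
C\|q\|^3\sup_{z,t}\int_0^t(z+4/\delta)e^{-Lz(t-t')}dt'\le\frac{2C}{L}\|q\|^3 .
$$

This estimate is trilinear, and the free term is bounded independently of $L$. For large $L$, Eq. (19) is thus solved by contraction. Cauchy's estimates and Eq. (2) show that the result is a Schwartz solution. Time reversal gives negative times.

*Proof of necessity.* We first adapt a Newton polygon argument from the theory of hyperbolic polynomials (cf. Hörmander 1977). Let $f(K,Y)$ be smooth near the origin of $\overline{\mathbb C^+}\times\mathbb R$, and holomorphic and nonzero for ${\rm Im}\,K>0$. Write its Taylor series as $\sum c_{jl}K^jY^l$, and suppose $f(K,0)$ vanishes to finite order $n$. We claim that

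$$
c_{jl}=0\quad\text{whenever } j+l<n. \tag{20}
$$

Otherwise $\vartheta=\min\{l/(n-j):c_{jl}\ne0,\ j<n\}$ lies in $(0,1)$. Write $\vartheta=l_0/s$ in lowest terms, so that $s\ge2$. As $\epsilon\downarrow0$,

$$
\epsilon^{-\vartheta n}f(\epsilon^\vartheta K,\pm\epsilon)\to K^n\,h\big((\pm1)^{l_0}K^{-s}\big),
$$

where $h$ is a nonconstant polynomial with $h(0)\ne0$. Let $z_0$ be a root of $h$. By Hurwitz's theorem, neither equation $K^s=(\pm1)^{l_0}/z_0$ has a solution in $\mathbb C^+$. This is impossible if $s\ge3$. If $s=2$, then $l_0=1$, and it is again impossible. This proves Eq. (20).

Now let $q$ be a global Schwartz solution. By Theorem 2, it has no eigenvalue at any time. By Eq. (12), for real $k$ the function $a(k,y,t)$ equals $a_0(k,y-kt)$ times a smooth factor of modulus one.

Let $(k_0,y_0)$ be a real zero of $a_0$, with $\Pi$ of degree $m$. At $(k_0,y_0+k_0t)$, the lowest part of $a(\cdot,\cdot,t)$ is a nonzero multiple of $\Pi(K,Y-tK)$. The order of vanishing in $k$ is finite, because $k\mapsto a_0(k,y-kt)$ is real analytic and tends to $1$. Eq. (20) then gives $\Pi(1,-t)\neq0$ for every real $t$. So $\Pi(K,1)$ has degree $m$ and no nonzero real root.

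Moreover, $\epsilon^{-m}a_0(k_0+\epsilon K,y_0\pm\epsilon)\to\Pi(K,\pm1)$, so neither limit vanishes in $\mathbb C^+$. By homogeneity, $\Pi(K,1)$ has no nonreal root. Hence $\Pi=cK^m$.

*Proof of sufficiency.* For $\epsilon>0$, put

$$
\alpha=a_0(k+i\epsilon,y-kt),\qquad\beta=b_0(k,y-kt),\qquad q^\epsilon(t)=\mathcal R^{-1}[\beta/\alpha].
$$

Since $q_0$ has no eigenvalue, $\beta/\alpha$ is a smooth family in $\mathcal S$. By Theorem 1, $q^\epsilon$ is a global solution. We fix an arbitrary $t_1$ and bound $q^\epsilon$ for $|t|\le t_1$, uniformly for small $\epsilon$.

(i) *A lower bound for $\alpha$.* Near a real zero, the Weierstrass preparation theorem writes $a_0(k,w)$ as a nonvanishing factor times $\prod_{j=1}^m(k-z_j(w))$. The $z_j$ are Puiseux series in $w-y_0$. Stationarity gives $z_j-k_0=o(|w-y_0|)$, and hence $z_j'\to0$ as $w\to y_0$.

For real $w$ we have ${\rm Im}\,z_j\le0$, since there are no eigenvalues. Integrating vertically gives ${\rm Im}\,z_j(w)\le|{\rm Im}\,w|/(2t_1)$ near $y_0$. For $w=y-kt$ and ${\rm Im}\,k=\eta\ge0$, each factor therefore satisfies

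$$
{\rm Im}\big(k+i\epsilon-z_j(w)\big)\ge\epsilon+\eta/2 .
$$

By compactness, on any bounded set of $(\xi,y)$ there are $\rho,c,N>0$ such that

$$
|\alpha|\ge c\,(\eta+\epsilon)^N\qquad(0\le\eta\le\rho,\ 0<\epsilon\le\rho). \tag{21}
$$

(ii) *An integral estimate.* Let $\phi(k,y,t)$ be a smooth family with bounds independent of $\epsilon$. We claim that

$$
\int\frac{\phi}{\alpha}\,e^{-ikx}\,dk \tag{22}
$$

and its time derivatives have Schwartz seminorms on $x\le0$ bounded independently of $\epsilon$.

Outside a fixed compact set of $(k,y)$ we have $|\alpha|\ge\frac12$, and the derivatives of $\alpha$ grow at most polynomially. After a cutoff, we may therefore assume that $\phi$ has fixed compact support. Extend it to complex $k$ by

$$
\tilde\phi=\chi(\eta)\sum_{j\le J}\frac{(i\eta)^j}{j!}\,\partial_\xi^j\phi,
$$

where $\chi=1$ near $0$ and $\chi=0$ for $\eta\ge\rho$. Then $\partial_{\bar k}\tilde\phi=O(\eta^J)$. By Stokes' theorem, the integral (22) is a constant times

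$$
\iint_{\eta>0}(\partial_{\bar k}\tilde\phi)\,\alpha^{-1}e^{-ikx}\,d\xi\,d\eta.
$$

By Eq. (21), its derivatives of order $l$ are bounded by $C\int_0^\rho\eta^{J-N(l+1)}e^{\eta x}d\eta$. Since $J$ is arbitrary, the claim follows.

(iii) *Bounds on the solution.* Taking $\phi=\beta$ bounds the Marchenko kernel $F^\epsilon$ on $x\le0$. Next let $E=|\alpha|^2+|\beta|^2$, which tends to $1$ uniformly as $\epsilon\to0$. Eq. (9) gives

$$
M^\epsilon_y=\frac1\pi\,{\rm Re}\int\frac{\bar\beta(\alpha\beta_y-\beta\alpha_y)}{E}\,\frac{dk}{\alpha}.
$$

By (ii) at $x=0$, the function $M_y^\epsilon$ and all its derivatives are uniformly bounded.

At $t=0$, the function $\alpha/a^\epsilon$ is holomorphic in $\mathbb C^+$, has no zero in $\overline{\mathbb C^+}$, and tends to $1$. Its modulus on the real axis is $E^{1/2}$. It follows that

$$
\tilde r^{\,\epsilon}=e^{i\theta}\,\bar\beta/\alpha, \tag{23}
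$$

where at $t=0$ the phase $\theta$ is the Hilbert transform of $\log E$. At that time $\alpha-1$ is a Poisson integral of $a_0-1$. Lemma 1 thus bounds all derivatives of $\log E$ in $L^2(dk)$, and so those of $\theta$ in $L^\infty$, uniformly in $y$ and $\epsilon$.

By Eq. (12), formula (23) persists for all times with $D\theta=2M_y^\epsilon$. The derivatives of $\theta$ therefore grow at most polynomially in $k$, uniformly in $\epsilon$. Step (ii) with $\phi=e^{i\theta}\bar\beta$ now bounds $\tilde F^\epsilon$ on $x\le0$. By the estimates in the proof of Lemma 3, $q^\epsilon$ and its time derivatives are bounded in $\mathcal S$.

(iv) *Passage to the limit.* Compactness and a diagonal argument give a sequence $\epsilon\to0$ along which $q^\epsilon$ converges to a global Schwartz solution. It remains to identify its datum. By the three lines theorem, $b_0$ decreases rapidly in a strip about the real $k$ axis. At $t=0$ we may thus compute $F^\epsilon$ along a line ${\rm Im}\,k=\rho>0$, where it converges to the kernel of $q_0$. By Eq. (10), $q^\epsilon(0)\to q_0$. ∎

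As an example, consider

$$
q_0=\lambda\,{\rm sech}\,x\;{\rm sech}\,y\;e^{-i\nu x\tanh y},\qquad\lambda>0,\quad\nu\in\mathbb R, \tag{24}
$$

which belongs to $\mathcal A$. The formula of Satsuma and Yajima (1974) gives

$$
a_0=\frac{\Gamma(z)^2}{\Gamma(z+\lambda\,{\rm sech}\,y)\,\Gamma(z-\lambda\,{\rm sech}\,y)},\qquad z=\frac{1-i(k-\nu\tanh y)}2 .
$$

For $\lambda<\frac12$ the datum lies in $\mathcal U$, and for $\lambda>\frac12$ it lies in $\mathcal E$. For $\lambda=\frac12$, the only zero in $\overline{\mathbb C^+}\times\mathbb R$ is the origin, where $\Pi$ is a multiple of $K-\nu Y$. A global Schwartz solution therefore exists exactly when $\lambda<\frac12$, or when $\lambda=\frac12$ and $\nu=0$.

## 7 Spin Systems

By section 2, these results apply to the M-I equation. Two familiar geometric quantities give criteria that require no spectral computation.

**Theorem 4.** *Let ${\bf S}_0$ be admissible, with curvature $\kappa_0$ and associated datum $q_0$.*

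*(a) If $\int\kappa_0\,dx<\pi$ for every $y$, then Eq. (1) has a unique global admissible solution, and $\sup\kappa=O(|t|^{-1})$. The conclusion fails if the strict inequality is replaced by $\le\pi$.*

*(b) Suppose that ${\bf S}_0-\hat{\bf z}\in\mathcal S$, and that the topological charge*

$$
\mathcal Q=\frac1{4\pi}\iint{\bf S}_0\cdot({\bf S}_{0x}\times{\bf S}_{0y})\,dx\,dy
$$

*is nonzero. Then $q_0\in\mathcal E$, and an admissible solution can exist only while*

$$
-4\pi\mathcal Q\,t<\iint(1-\hat{\bf z}\cdot{\bf S}_0)\,dx\,dy. \tag{25}
$$

*Proof.* (a) The spectral bound needed here is known (Klaus and Shaw 2003), and has a short geometric proof. For real $k$, the matrix $\Phi$ moves on the unit sphere $SU(2)$ with speed $|q_0|=\kappa_0/2$. Hence

$$
{\rm Re}\,a_0\ge\cos\Big(\frac12\int\kappa_0\,dx\Big)>0,
$$

and Theorem 1 applies. For sharpness, take Eq. (24) with $\lambda=\frac12$ and $\nu\neq0$. Its curves have total curvature $\pi\,{\rm sech}\,y\le\pi$, yet it has no global Schwartz solution.

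(b) At $k=0$, Eq. (4) is the compatibility condition of $\Psi_x=Q[q]\Psi$ with

$$
\Psi_y=\big(Q[p]+\tfrac i2u\sigma_3\big)\Psi .
$$

The latter equation holds at $x=-\infty$, and therefore everywhere. As $x\to+\infty$ we have $p\to0$, so $\partial_ya_0(0,y)=\frac i2u(+\infty,y)\,a_0(0,y)$.

Since $\int u(+\infty,y)\,dy=-4\pi\mathcal Q$, the loop $a_0(0,\cdot)$ has winding number $-\mathcal Q$. For large $\eta$, the loop $a_0(i\eta,\cdot)$ has winding number zero. Hence $a_0(i\eta,y)=0$ for some $\eta>0$ and some $y$.

Finally, an admissible solution has ${\bf S}_t\in\mathcal S$. So ${\bf S}-\hat{\bf z}$ stays in $\mathcal S$, and the integer $\mathcal Q$ is constant. Integrating Eq. (1) gives

$$
\frac d{dt}\iint(1-\hat{\bf z}\cdot{\bf S})\,dx\,dy=-\int u(+\infty,y,t)\,dy=4\pi\mathcal Q .
$$

The integral on the left is positive, which proves Eq. (25). ∎

We can also answer the question of localized coherent structures within the Schwartz class. Suppose that a solution returns to its datum at a time $t_1\ne0$, up to a constant phase and a translation by $(x_1,y_1)$. By Eq. (12),

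$$
|b_0(k,y-kt_1)|=|b_0(k,y-y_1)| .
$$

For all but one value of $k$, the function $|b_0(k,\cdot)|$ is then periodic and decaying. So $b_0=0$, and Lemma 3 gives $q_0=0$. There are thus no nonzero Schwartz travelling waves or breathers.

## 8 Conclusion

We have taken the correspondence between the M-I equation, moving surfaces and the Zakharov equation as the starting point for solving their initial value problem. On an open dense set of Schwartz data, the motion exists for all real times exactly when no generating curve carries a soliton, and it then disperses according to Eq. (14). For analytic, exponentially decreasing data, Theorem 3 decides global existence in every case. This behaviour contrasts with that of a single vortex filament or spin chain, where solitons propagate forever.

Three questions are not settled here. Global existence remains undecided for data outside $\mathcal A$ on the nowhere dense boundary of $\mathcal E$. Uniqueness has been proved only for Schwartz solutions with data in $\mathcal U$. Finally, Eqs. (16) and (25) bound the lifetime but do not describe the surface as the motion ends.
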